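# A short proof of the optimal rate of codes with sequential local recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balaji, Kini and Kumar determined the largest rate of a linear code in which any $t$ erasures can be recovered one at a time, each from at most $r\ge 3$ other symbols. We give short, self-contained proofs of their upper bound and of its tightness. The bound comes from counting paths in an acyclic digraph. The argument treats even and odd $t$ together, needs almost no calculation, and also covers $r=1,2$ and nonlinear codes.

## 1. Introduction

Fix integers $r,t\ge1$. Let $C\subseteq Q^n$ be a nonempty code over a finite alphabet with $|Q|\ge2$, and put $k=\log_{|Q|}|C|$.

A set $R\subseteq[n]$ *repairs* a coordinate $x\in R$ if $|R|\le r+1$ and, for $c\in C$, the symbol $c_x$ is a function of the symbols $c_y$ with $y\in R\setminus\{x\}$. The code is *$(r,t)$-sequential* if for every $E\subseteq[n]$ with $1\le|E|\le t$ there are $x\in E$ and a set $R$ that repairs $x$ and satisfies $R\cap E=\{x\}$. Applying this repeatedly recovers the erased set $E$ in $|E|$ steps. For linear codes this is the definition in [1]: the support of some dual codeword of weight at most $r+1$ meets $E$ exactly once.

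Put
$$
\Lambda=\sum_{j=0}^{t}r^{-\lceil j/2\rceil}
=\underbrace{1+\frac1r+\frac1r+\frac1{r^2}+\frac1{r^2}+\cdots}_{t+1\text{ terms}}.
$$

**Theorem.** *Let $r,t\ge1$.*

1. *Every $(r,t)$-sequential code satisfies $k/n\le1/\Lambda$.*
2. *Over every finite field, in particular over $\mathbb F_2$, there is a linear $(r,t)$-sequential code with $k/n=1/\Lambda$.*

Written out, the optimal rate $1/\Lambda$ is
$$
\frac{r^s}{r^s+2\sum_{i=0}^{s-1}r^i}\quad(t=2s),
\qquad\qquad
\frac{r^s}{r^s+2\sum_{i=1}^{s-1}r^i+1}\quad(t=2s-1).
$$
These are the bounds of Theorems 1 and 2 of [1].

### Previous work

Prakash, Lalitha and Kumar [4] introduced sequential recovery and settled $t=2$. Song and Yuen [5] and Song, Cai and Yuen [6] settled $t=3$, and [6] conjectured the form of the general bound. Balaji, Prasanth and Kumar [7] treated $t=4$. Balaji, Kini and Kumar [1] proved the bound for linear codes, all $t$ and all $r\ge3$, and constructed binary codes attaining it.

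The only proof of the general bound that I know is that of [1] and its journal version [3]. It has three stages:

- Put a parity-check matrix into a block staircase form, and establish the structure of the blocks by induction.
- Extract a system of linear inequalities for the block sizes.
- Solve the system, either by an inductive elimination or by linear programming.

The system and its solution are different for even and odd $t$.

The simplest construction that I know is the later one of the same authors [2], see also [3]. It builds a layered graph whose bottom layer depends on the parity of $t$, and then lifts the whole layered graph to one of large girth.

### What is new

**The upper bound.** We orient the local checks so that there are at least $k$ sources with the following property: the $t+1$ shortest paths from each source have lengths at most $0,1,1,2,2,\dots$. Kraft's inequality then gives $n\ge k\Lambda$, with one path for each term of $\Lambda$. There is no staircase matrix, no classification of columns by weight, no system of inequalities and no parity distinction. The hypotheses of linearity and $r\ge3$ in [1, 3] are not needed.

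**The construction.** We place a parity tree at each vertex of an arbitrary biregular bipartite graph with suitable degrees and large girth. No compatibility between the trees and the graph has to be arranged, and one description serves for all $t$. The theorem concerns rate only, and our codes are far longer than those of [2].

**Borrowed ideas.** Step 1 below is the minimal repair graph lemma of [5, 6] in different language. Step 2 uses the familiar peeling procedure for sparse linear systems. Its rounds resemble the layers of the staircase in [1], which however follows only columns of weight at most two. Graphs of large girth were used for local recovery in [8], and tree-like layers of parities in [1]. The lemma in Section 3 is the classical mod 2 covering construction. Everything we use is proved here.

## 2. The upper bound

Let $C$ be $(r,t)$-sequential.

### Step 1. Choose the checks

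Call a sequence of sets $R_1,\dots,R_m$ a *chain* if each $R_i$ repairs some coordinate $x_i\notin R_1\cup\dots\cup R_{i-1}$. The $x_i$ are distinct, so $m\le n$. Fix a longest chain and call its members *checks*.

**(A)** *We have $k\le n-m$.*

Indeed, $R_i$ contains no $x_j$ with $j>i$. So the $n-m$ symbols outside $\{x_1,\dots,x_m\}$ determine $c_{x_1},\dots,c_{x_m}$ in turn.

**(B)** *Every set $E$ of at most $t$ coordinates meets at least $|E|$ checks.*

Delete the checks that meet $E$, and append, in order, the $|E|$ sets used in a sequential recovery of $E$. Each appended set repairs an element of $E$ that lies in no earlier set. The result is therefore a chain, and it cannot be longer than $m$.

### Step 2. Peel the checks

Remove the checks in rounds $1,2,\dots$. Call a coordinate *private* in a round if it lies in exactly one of the checks present at the start of that round. In each round, remove simultaneously all checks that contain a private coordinate. Every check is eventually removed, because if $R_i$ is the remaining check of largest index, then $x_i$ is private.

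Let the *height* $h(R)$ be the round in which $R$ is removed. Choose a *pivot* $p(R)\in R$ that is private in that round. (The pivot of $R_i$ need not be $x_i$. From here on we use only the set system, not the code.) Two facts are immediate.

**(P1)** *Every check $R'\ne R$ containing $p(R)$ has $h(R')<h(R)$.*

**(P2)** *If $x\in R$ and $h(R)\ge2$, then $x$ lies in a check $R'\neq R$ with $h(R')\ge h(R)-1$.*

The first says that $p(R)$ is private in round $h(R)$. The second says that $x$ is not private in round $h(R)-1$.

By (P1), distinct checks have distinct pivots. Give each pivot the height of its check, and call the other $n-m$ coordinates *free*. Define a digraph on $[n]$ by drawing the arcs
$$
x\to p(R)\qquad\text{for every check }R\text{ and every }x\in R\setminus\{p(R)\}.
$$
Free coordinates have in-degree $0$, and pivots have in-degree at most $r$. Paths will always be directed, and the length of a path is its number of arcs.

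By (P1), height strictly decreases along every arc between pivots, so the digraph is acyclic. By (P1) and (P2), a pivot of height $h\ge2$ has an arc to a pivot of height exactly $h-1$. Hence:

**(C)** *A longest path starting at $p(R)$ has length $h(R)-1$.*

### Step 3. Count paths

Fix a free coordinate $x$. List all paths starting at $x$ in order of nondecreasing length as $P_0,P_1,\dots$, where $P_0$ has length $0$.

*The list has at least $t+1$ members.* Let $E$ be the set of endpoints of these paths, so $x\in E$. If a check meets $E$, then its pivot is reachable from $x$, and so lies in $E\setminus\{x\}$. Thus $E$ meets fewer than $|E|$ checks, and (B) gives $|E|\ge t+1$.

*Every positive length below the maximum occurs at least twice.* Among the checks containing $x$, let $R$ have the largest height $h$. By (C), the maximum length in the list is $h$, and it is attained by a path beginning with $x\to p(R)$. If $h\ge2$, then (P2) and (C) give a path of length at least $h-1$ beginning with a different arc $x\to p(R')$. The initial segments of these two paths provide two paths of each length $1,\dots,h-1$.

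So if $P_j$ has length $\ell\ge1$, then at least $1+2(\ell-1)$ paths precede it. This says $j\ge2\ell-1$, that is, $\ell\le\lceil j/2\rceil$. Give each path of length $\ell$ the *weight* $r^{-\ell}$. Summing over $P_0,\dots,P_t$, we obtain:

**(D)** *The paths starting at any one free coordinate have total weight at least $\Lambda$.*

Now count the same paths by their endpoints. Let $w(y)$ be the total weight of the paths that start at a free coordinate and end at $y$. If $y$ is free, then $w(y)=1$. If $y$ is a pivot, then
$$
w(y)=\frac1r\sum_{z\to y}w(z),
$$
and the sum has at most $r$ terms. By induction along the acyclic digraph, $w(y)\le1$ for every $y$. (This is Kraft's inequality.) With (D) and (A), we conclude that
$$
n\ \ge\ \sum_{y\in[n]}w(y)\ \ge\ (n-m)\Lambda\ \ge\ k\Lambda .
$$
This proves part 1. ∎

## 3. Codes attaining the bound

**Lemma.** *For all $d_1,d_2,t\ge1$ there is a finite nonempty bipartite graph with all left degrees $d_1$, all right degrees $d_2$, and no cycle of length at most $t$.*

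*Proof.* Start with the complete bipartite graph having these degrees. It suffices to give an operation that preserves the degrees and at least doubles the girth.

Given $G$, let $G'$ have vertex set $V(G)\times\mathbb F_2^{E(G)}$. For each edge $e=uv$ and each vector $z$, join $(u,z)$ to $(v,z+\mathbf 1_e)$, where $\mathbf 1_e$ is the unit vector at $e$. The edges at $(v,z)$ project bijectively onto the edges at $v$, so $G'$ is bipartite with the same degrees.

For the same reason, a cycle of $G'$ projects to a closed walk in $G$ that never uses the same edge twice in succession. The edges of this walk therefore contain a cycle of $G$. Each of them is used at least twice, because the vector $z$ returns to its initial value. ∎

### The code

Put $a=\lceil t/2\rceil$ and $b=\lfloor t/2\rfloor$. Let $G$ be a graph as in the Lemma with $d_1=r^a$ and $d_2=r^b$.

For each vertex $v$, take a complete rooted $r$-ary tree $T_v$, of depth $a$ if $v$ is on the left and of depth $b$ if $v$ is on the right. (A tree of depth $0$ is a single leaf.) Identify the leaves of $T_v$ with the edges of $G$ at $v$, in any order. Thus an edge $uv$ is a leaf of both $T_u$ and $T_v$, and the trees are otherwise disjoint.

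The coordinates of the code are the nodes of these trees. **The edges of $G$ carry arbitrary field elements, and each internal node carries the sum of its $r$ children.**

### Rate

The code is linear, and its dimension $k$ is the number of edges of $G$. The left trees have $k$ leaves in total, so they have $k/r^i$ nodes at distance $i$ above the leaves, for $1\le i\le a$. The same holds on the right for $1\le i\le b$. Hence
$$
n=k\Big(1+\sum_{i=1}^{a}r^{-i}+\sum_{i=1}^{b}r^{-i}\Big)=k\Lambda .
$$

### Recovery

For an internal node $z$, let $R_z$ consist of $z$ and its children. This is the support of a dual codeword of weight $r+1$. Suppose for a contradiction that $1\le|E|\le t$ and that no $R_z$ meets $E$ exactly once.

Then every internal node in $E$ has a child in $E$, and hence has a leaf below it in $E$. So the set $F$ of edges of $G$ that belong to $E$ is nonempty. Since $|F|\le t$, these edges form a forest. Let $u$ and $v$ be two distinct vertices of degree one in this forest.

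Exactly one leaf of $T_u$ lies in $E$. Therefore every node of $T_u$ in $E$ lies on the path from that leaf to the root. The whole path lies in $E$: if $z$ were its lowest node outside $E$, then $R_z$ would meet $E$ exactly once. The same holds for $T_v$, and so
$$
|E|\ \ge\ |F|+\operatorname{depth}T_u+\operatorname{depth}T_v .
$$
If $|F|=1$, then $u$ and $v$ are on opposite sides, and $|E|\ge1+a+b=t+1$. If $|F|\ge2$, then $|E|\ge2+2b\ge t+1$. Both contradict $|E|\le t$.

The code is therefore $(r,t)$-sequential, which proves part 2. ∎
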